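\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\NM}{\mathcal{N}}
\newcommand{\OM}{\mathcal{O}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\tow}{\mathsf{tow}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\bits}{\mathsf{bits}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\red}{\to_\beta^*}

\title{The Optimal Ordinals of Efficient Decreasing Measures\\ for Simply Typed $\lambda$-Terms}
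\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decreasing measure assigns an ordinal to each simply typed $\lambda$-term so that every $\beta$-step lowers the ordinal. Barenbaum and Sottile constructed two such measures, both expensive to compute, and raised the issue of whether a cheap measure can have a small codomain. We determine exactly how small the codomain can be. If ordinals are written in Cantor normal form with binary coefficients, the least ordinal that admits a polynomial-time decreasing measure is $\omega^{\omega^2}$. If they are written as nested multisets, it is $\omega^{\omega^3}$. For exponential time it is $\omega^\omega$, and no elementary time bound does better. The upper bounds derive from one explicit measure with values in the natural numbers, the $\NM$-measure, which can be computed and compared in polynomial time in hereditary binary notation with sharing. The lower bounds assume only that the coefficients of the measure grow moderately.
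\end{abstract}

\section{Introduction}

This paper concerns {\bf decreasing measures} for the simply typed $\lambda$-calculus (STLC), that is, functions $f$ from typed terms to ordinals such that $M\to_\beta N$ implies $f(M)>f(N)$. Such functions exist because the STLC is strongly normalizing. The request for an \emph{easy} one is attributed to G\"odel, and it appears as TLCA Problem~26 and RTA Problem~19~\cite{tlca,rta}. We recall three lines of attack.

The first is based on {\bf evaluation}. Gandy~\cite{gandy} and de Vrijer~\cite{devrijer} interpret a term as an increasing functional and extract a natural number from it. The $\mathcal W$-measure of Barenbaum and Sottile~\cite{bs}, later adapted to intersection types~\cite{brs}, normalizes the term in a non-erasing calculus and counts the memorized arguments. These measures have the smallest possible codomain, $\omega$. However, their values bound the lengths of reductions, which are not elementary in the size of the term~\cite{beckmann}. So they cannot even be written in binary in elementary time.

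The second is based on {\bf redex degrees}. Following Turing~\cite{turing}, one takes the multiset of the degrees of the redexes of a term. This is a cheaply computed ordinal below $\omega^\omega$, but it decreases only along suitable strategies. The $\mathcal T^{\mathbf m}$-measure of~\cite{bs} decreases at every step, at the price of multisets of unbounded nesting depth, indexed by whole families of reduction sequences.

The third is based on {\bf vectors}. Howard~\cite{howard} assigns to a term a vector with one component for each type level, without evaluating the term. His operator for abstraction is not monotone. To allow reduction under $\lambda$, both he and Wilken and Weiermann~\cite{ww} let the assignment depend on the reduction history, so it is no longer a function of the term.

Among the requirements that Barenbaum and Sottile list for an ideal measure, two can be made precise: low computational complexity, and a codomain of small order type. We {\bf determine the trade-off between them}. The answer depends on how ordinals are written. In the Cantor normal form $\omega^{\delta_1}n_1+\dots+\omega^{\delta_k}n_k$, the exponents $\delta_1>\dots>\delta_k$ are written recursively in the same way, and the coefficients may be written in binary or in unary. Unary coefficients amount to nested multisets.

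\begin{theorem}\label{thm:main}
In each row of the following table, $\alpha$ is the least ordinal such that the STLC has a decreasing measure with values below $\alpha$, computable in the given time and notation.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llc}
Time & Notation & $\alpha$\\ \hline
polynomial & Cantor normal form, unary coefficients & $\omega^{\omega^3}$\\
polynomial & Cantor normal form, binary coefficients & $\omega^{\omega^2}$\\
$2^{n^{O(1)}}$ & Cantor normal form, binary coefficients & $\omega^{\omega}$\\
elementary & Cantor normal form, either kind of coefficients & $\omega^{\omega}$\\
polynomial & hereditary binary with sharing (Section~\ref{sec:comp}) & $\omega$
\end{tabular}
\end{center}
\end{theorem}

In all these notations, two values can be compared in polynomial time. Thus no part of the cost of a measure is hidden in its ordering.

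\paragraph{Contributions and structure of the paper.}
In {\bf Section~\ref{sec:N}} we {\bf define the $\NM$-measure} and prove that it decreases under $\beta$ and $\eta$. It combines Howard's rule for application with a monotone rule for abstraction. In {\bf Section~\ref{sec:comp}} we {\bf compute it in polynomial time}. In {\bf Section~\ref{sec:O}} we recode it into {\bf three ordinal measures}, which give the remaining upper bounds. In {\bf Section~\ref{sec:lower}} we prove the {\bf matching lower bounds}. {\bf Section~\ref{sec:concl}} concludes. The appendix contains the proofs of four technical lemmas.

\section{The $\NM$-measure}\label{sec:N}

In this section we {\bf define the $\NM$-measure} (Def.~\ref{def:N}) and {\bf show that it is decreasing} (Thm.~\ref{thm:dec}).

Terms are typed in Church style and taken up to $\alpha$-renaming. The size $|M|$ counts symbols, including type annotations, with $|MN|=|M|+|N|+1$. Base types have \emph{order} $0$, and $\ord(A\to B)=\max(\ord(A)+1,\ord(B))$. The order of a term is that of its type. We let $\Nat=\{0,1,\dots\}$ and $\max\emptyset=0$.

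Let $\ell(n)$ be the binary length of $n$, that is, the least $k\ge 0$ with $n<2^k$. Define a rounding function by $r(0)=0$ and $r(n)=2^{\ell(n)+1}$ for $n>0$. Both functions are monotone, and
\[
2n\le r(n)\le 4n,\qquad r(2^kn)=2^kr(n).
\]

An \emph{environment} $\rho$ gives a value $\rho(x)_i\in\Nat$ to each \emph{coordinate} $x_i$, where $x$ is a variable and $i\in\Nat$ is an \emph{index}. The environment $\rho[x:=0]$ sets all the coordinates of $x$ to zero, and $\mathbf 0$ is the zero environment. Arithmetic operations and inequalities on functions of $\rho$ are pointwise. For such a function $F$, its \emph{slope} in $x_i$ and the rounded length of that slope are
\[
\partial_{x_i}F(\rho)=\lim_{k\to\infty}\frac{F(\rho[x_i:=2^k])}{2^k},
\qquad
\Delta_{x_i}F=r(\ell(\partial_{x_i}F)).
\]
All the slopes that we need exist and are natural numbers (Lem.~\ref{lem:slope} and~\ref{lem:repr}).

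We interpret a term as a vector. Informally, component $0$ is a cost, and component $i+1$ bounds the logarithm of the factor by which the term can magnify component $i$ of its argument. For an abstraction, this factor is read off from the slope of the body.

\begin{definition}[The $\NM$-measure]\label{def:N}
For each term $M$ we define functions $\sem M_i$ from environments to $\Nat$. We put $\sem M_i=0$ for $i>\ord(M)$. The other components are as follows.
\begin{enumerate}
\item $\sem x_i=x_i$.
\item For an application $MN$, let $C_i=0$ for $i>\ord(M)$, and
\[
C_i=2^{C_{i+1}}\cdot(\sem M_i+\sem N_i)\qquad\text{for } i\le\ord(M).
\]
Then $\sem{MN}_0=C_0+1$, and $\sem{MN}_i=C_i$ for $1\le i\le\ord(MN)$.
\item For an abstraction $\lambda x.M$ of order $m$, let $U_i=0$ for $i>m$, and
\[
U_0=\sem M_0,\qquad U_{i+1}=\sem M_{i+1}+\Delta_{x_i}U_i\quad\text{for } i<m.
\]
Then $\sem{\lambda x.M}_i(\rho)=U_i(\rho[x:=0])$.
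\end{enumerate}
Finally, $\NM(M)=\sem M_0(\mathbf 0)$.
\end{definition}

The recursion for $C_i$ is Howard's~\cite{howard}. The point of clause~3 is that a limit depends only on the function, not on a formula for it, so $F\ge G$ implies $\Delta_{x_i}F\ge\Delta_{x_i}G$. The rounding keeps the notations of Section~\ref{sec:comp} small. By induction, $\sem M$ depends only on the coordinates $x_i$ with $x$ free in $M$ and $i\le\ord(x)$.

\begin{example}
Let $I=\lambda x.x$ and $\two=\lambda f.\lambda x.f(fx)$, with $x$ of base type. Then $\sem I=(0,4,0,\dots)$ and $\sem\two=(2,12,16,0,\dots)$. Along the reduction
\[
\two\,I\to_\beta\lambda x.I(Ix)\to_\beta\lambda x.Ix\to_\beta I
\]
the $\NM$-measure takes the values $2^{2^{20}+1}+1$, $17$, $1$ and $0$.
\end{example}

\paragraph{Expressions.}
To analyze these functions we give them a syntax. The \emph{expressions of level $i$} are
\[
F::=0\mid 1\mid x_i\mid F+F\mid 2^E\cdot F\mid\Delta_{y_{i-1}}G,
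\]
where $E$ has level $i+1$ and, in the last form, $i\ge1$ and $G$ has level $i-1$. The level of the argument determines the index, so we write simply $\partial_xF$ and $\Delta_yG$.

By structural recursion, we draw edges from each expression to some of its proper subexpressions of the same level:
\begin{itemize}
\item $F+F'$ has unlabelled edges to $F$ and to $F'$;
\item $2^E\cdot F$ has an edge to $F$, with \emph{label} $E$;
\item $\Delta_yG$ has an unlabelled edge to each label that occurs on a path from $G$ to $y_{i-1}$.
\end{itemize}
For $F$ of level $i$, we write $\pi:F\reach x$ if $\pi$ is a possibly empty path from $F$ to $x_i$, and $F\reach x$ if there is such a path. The \emph{weight} of $\pi$ is the sum of its labels, $w_\pi=\sum_{E\in\pi}E$, viewed as a function of the environment.

\begin{lemma}[Slopes]\label{lem:slope}
An expression $F$ of level $i$ denotes a function of the coordinates of index at least $i$. For every $x$, the slope $\partial_xF$ exists, has values in $\Nat$, and depends only on coordinates of index greater than $i$. Moreover:
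\begin{enumerate}
\item For fixed $\rho$, the difference $F(\rho[x_i:=2^k])-2^k\partial_xF(\rho)$ is non-negative and bounded in $k$.
\item The slope of $x_i$ is $1$, the slopes of constants and other coordinates are $0$, and
\[
\partial_x(F+F')=\partial_xF+\partial_xF',\quad
\partial_x(2^E\cdot F)=2^E\cdot\partial_xF,\quad
\partial_x\Delta_yG=r\Bigl(\max_{\pi:G\reach y}\sum_{E\in\pi}\partial_xE\Bigr).
\]
\item $\partial_xF\ge2^{w_\pi}$ for every $\pi:F\reach x$, and $\partial_xF=0$ if there is no such path.
\item If $d\in\mathbb Z$ and $w_\pi(\rho)\le w_\pi(\rho')+d$ for all $\pi:F\reach x$, then $\partial_xF(\rho)\le2^d\,\partial_xF(\rho')$.
\end{enumerate}
\end{lemma}

An expression is \emph{tame} if, for each of its subexpressions $2^E\cdot F$ and each $x$, we have that $E\reach x$ implies $F\reach x$. For a tame expression, one slope controls the dependence on \emph{all} the coordinates of $x$.

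\begin{lemma}[Tame expressions]\label{lem:tame}
Let $F$ be tame of level $i$, and let $\rho^0=\rho[x:=0]$. If $F\reach x$, then
\[
F(\rho)\le(\partial_xF(\rho))^2\,\bigl(F(\rho^0)+\rho(x)_i\bigr).
\]
Otherwise $F(\rho)=F(\rho^0)$.
\end{lemma}

Write $M$ so that its bound variables are distinct from each other and from its free variables. Let $\ex M_i$ be the expression of level $i$ obtained by reading Def.~\ref{def:N} formally and omitting the substitution $[x:=0]$ in clause~3. Let $\rho^M$ be $\rho$ with all the bound variables of $M$ set to zero.

\begin{lemma}[Representation]\label{lem:repr}
The expressions $\ex M_i$ are tame. The slopes in Def.~\ref{def:N} exist in $\Nat$, and $\sem M_i(\rho)=\ex M_i(\rho^M)$. In clause~3 we have $U_i(\rho)=\ex{\lambda x.M}_i(\rho^M)$.
\end{lemma}

These three lemmas are proved by structural induction in Appendix~\ref{app:N}. They yield the inequality that matches the rule for abstraction with the rule for application.

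\begin{corollary}\label{cor:key}
In clause~3 of Def.~\ref{def:N}, $U_i(\rho)\le2^{U_{i+1}(\rho)}\bigl(U_i(\rho[x:=0])+\rho(x)_i\bigr)$.
\end{corollary}
\begin{proof}
Let $p=\partial_{x_i}U_i(\rho)$. By Lem.~\ref{lem:tame} and~\ref{lem:repr}, the inequality holds with the factor $\max(1,p^2)$ in place of $2^{U_{i+1}(\rho)}$. If $i>\ord(x)$, then $p=0$. Otherwise $i<m$, so $U_{i+1}(\rho)\ge r(\ell(p))\ge2\ell(p)$.
\end{proof}

\paragraph{The $\NM$-measure is decreasing.}
We need one more property of the interpretation.

\begin{lemma}[Substitution]\label{lem:subst}
$\sem{M[x:=N]}(\rho)=\sem M(\rho^*)$, where $\rho^*=\rho[x:=\sem N(\rho)]$.
\end{lemma}
\begin{proof}
By induction on $M$. For $M=x$, recall that $\sem N_i=0$ above $\ord(x)$. Other variables and applications are immediate. For $M=\lambda y.P$, we may assume that $y\ne x$ and that $y$ is not free in $N$. Then the map $\rho\mapsto\rho^*$ commutes with every change in the coordinates of $y$. Hence composition with this map commutes with $\Delta_{y_i}$ and with setting $y$ to zero.
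\end{proof}

\begin{theorem}\label{thm:dec}
If $M\to_\beta M'$ or $M\to_\eta M'$, then $\NM(M)>\NM(M')$.
\end{theorem}
\begin{proof}
For terms of the same type, write $M\succ M'$ if, in every environment, $\sem M_0>\sem{M'}_0$ and $\sem M_i\ge\sem{M'}_i$ for all $i$. This relation is closed under contexts. Indeed, all the operations in Def.~\ref{def:N} are monotone, $C_0$ is strictly increasing in $\sem M_0+\sem N_0$, and $U_0=\sem M_0$. It remains to treat a step at the root.

Consider a redex $(\lambda x.P)N$ and an environment $\rho$. Let $C_i$ belong to the application and $U_i$ to the abstraction. Put $u_i=U_i(\rho^*)$, with $\rho^*$ as in Lem.~\ref{lem:subst}. By Cor.~\ref{cor:key},
\[
u_i\le2^{u_{i+1}}\bigl(\sem{\lambda x.P}_i(\rho)+\sem N_i(\rho)\bigr).
\]
Since $u_i=0$ above $\ord(\lambda x.P)$, downward induction gives $u_i\le C_i(\rho)$ for all $i$. Therefore
\[
\sem{P[x:=N]}_i(\rho)=\sem P_i(\rho^*)\le u_i\le C_i(\rho).
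\]
The left side is zero above $\ord(P)$, and component $0$ of the redex is $C_0+1$. So $(\lambda x.P)N\succ P[x:=N]$.

Now consider $\lambda x.Px$ with $x$ not free in $P$. Let $C_i$ belong to $Px$ and $U_i$ to the abstraction. We show by induction that $U_i\ge C_i$ for $i\le\ord(P)$. For $i\le\ord(Px)$ this is immediate. For larger $i$ we have $i-1\le\ord(x)$, so
\[
U_{i-1}\ge C_{i-1}=2^{C_i}(\sem P_{i-1}+x_{i-1}).
\]
As $C_i$ does not depend on $x_{i-1}$, the slope of $U_{i-1}$ is at least $2^{C_i}$, and hence $U_i\ge C_i$. Since $C_i\ge\sem P_i$ and $U_0=C_0+1$, we obtain $\lambda x.Px\succ P$.
\end{proof}

\section{Computing the $\NM$-measure}\label{sec:comp}

In this section we show that {\bf the $\NM$-measure is computable in polynomial time} (Thm.~\ref{thm:poly}). Its values are huge, but their binary expansions have few ones, and the positions of those ones have the same property.

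Let $\bits(v)$ be the finite set such that $v=\sum_{e\in\bits(v)}2^e$. Let $\cl(v)$ be the least set that contains $v$ and includes $\bits(u)$ whenever it contains $u$.

\begin{definition}[Tables]
A \emph{table} presents numbers $v_0=0,v_1,\dots,v_m$ by \emph{rows} $v_j=\sum_{k<j}c_{jk}2^{v_k}$. Only the coefficients $c_{jk}\in\Nat$ are stored, in binary. The \emph{width} of a row is its number of non-zero coefficients, and its \emph{total} is their sum. A table is \emph{normal} if its entries strictly increase and its coefficients are $0$ or $1$. The \emph{hereditary binary notation with sharing} for $v$ is the normal table that lists $\cl(v)$.
\end{definition}

Tables are a subtraction-free variant of the power circuits of Myasnikov, Ushakov and Won~\cite{muw}. The next lemma is the analogue of their reduction algorithm. We need normal forms without negative digits, so we give a proof in Appendix~\ref{app:comp}.

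\begin{lemma}[Normalization]\label{lem:norm}
Given a table, one can compute in polynomial time a normal table that contains all its entries, together with their positions. In particular, entries can be compared in polynomial time.
\end{lemma}

\begin{theorem}\label{thm:poly}
The hereditary binary notation with sharing for $\NM(M)$ is computable in time polynomial in $|M|$.
\end{theorem}
\begin{proof}
Let $n=|M|$. We have $\NM(M)=\ex M_0(\mathbf 0)$. Each subterm contributes a bounded number of new subexpressions at each of $O(n)$ levels, so there are $O(n^2)$ subexpressions when they are shared. We process them from the inside out. For each $F$ we compute its outgoing edges, its value $F(\mathbf 0)$, and its slopes $\partial_xF(\mathbf 0)$ for all variables $x$ of $M$, using Lem.~\ref{lem:slope}(2).

The only case that needs comment is $F=\Delta_yG$. Its edges are found by graph search, and its value is $r(\ell(\partial_yG(\mathbf 0)))$. Its slope in $x$ requires a heaviest path from $G$ to $y$ in an acyclic graph, where a label $E$ weighs $\partial_xE(\mathbf 0)$. This is found by dynamic programming. Altogether we perform polynomially many operations $+$, $\max$, $\ell$, $r$ and $(e,v)\mapsto2^ev$.

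We perform these operations in one growing table. Let $T\ge1$ bound the current totals. The operations $\ell$ and $r$ are trivial on $0$.
\begin{itemize}
\item A sum appends the sum of two rows. A maximum selects a row by Lem.~\ref{lem:norm}.
\item Let $v>0$, and let $v_k$ be the largest exponent used in its row. Then $\ell(v)=v_k+b$ with $1\le b\le\ell(T)$. We find $b$ by comparing $v$ with the candidates $2^{v_k+b}$ in a temporary extension of the table. We then append the row of $v_k$ with $b$ added to the coefficient of $2^{v_0}=1$.
\item For $r(v)$ we compute $\ell(v)$ and append the row $2\cdot2^{\ell(v)}$, which has width one.
\item For $2^ev$, where $v$ has the row $\sum_kc_k2^{v_k}$, we append $v_k+e$ for each $c_k\ne0$. We then append $\sum_kc_k2^{v_k+e}$, which has the same width as the row of $v$.
\end{itemize}
Each operation at most doubles $T$, so the coefficients have polynomially many digits. Only the last operation can append more than two rows, and it is applied only when $v$ is the value or a slope of a subexpression $F$.

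Unfold such an $F$ into a tree through sums and right factors of products, stopping at constants, coordinates and $\Delta$-expressions. By Def.~\ref{def:N}, this tree follows the syntax tree of a subterm of $M$ and has at most $n$ leaves. The value and the slopes of a leaf have width at most one, thanks to the rounding. So $v$ has width at most $n$. Every operation therefore appends $O(n)$ rows, and the table stays of polynomial size. At the end we normalize it and keep $\cl(\NM(M))$.
\end{proof}

\section{The $\OM$-measures}\label{sec:O}

In this section we {\bf define three ordinal measures} $\OM_1,\OM_2,\OM_3$ (Def.~\ref{def:O}) and {\bf establish the upper bounds} of Thm.~\ref{thm:main} for Cantor normal forms (Thm.~\ref{thm:upper}).

\paragraph{A first attempt.}
One could replace the base $2$ by $\omega$ throughout the hereditary binary expansion of $\NM(M)$. This preserves the order, but the resulting ordinals are unbounded in $\varepsilon_0$, and removing the sharing may take exponential space. We proceed instead in two steps. First we turn a number into a short word, in a way that preserves the order. Then we use the letters of the word as coefficients, with exponents drawn from a slowly descending sequence of ordinals.

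\begin{definition}[The code of a number]
The procedure $\mathsf{write}(u)$ uses a global finite set $D\subseteq\Nat$, the \emph{dictionary}. Let $k$ be the number of elements of $D$ below $u$.
\begin{itemize}
\item If $u\in D$, output $2k+2$.
\item Otherwise output $2k+1$, call $\mathsf{write}(e)$ for each $e\in\bits(u)$ in decreasing order, output $0$, and add $u$ to $D$.
\end{itemize}
The \emph{code} of $v$ is the output $d_1,\dots,d_L$ of $\mathsf{write}(v)$, started with $D=\emptyset$.
\end{definition}

\begin{example}
The codes of $0,1,2,3$ are $10$, $1100$, $111000$ and $1110020$.
\end{example}

\begin{lemma}\label{lem:code}
\begin{enumerate}
\item The code of $v$ satisfies $L\le1+|\cl(v)|^2$ and $d_p<2p$. It is computable in polynomial time from the normal table of $\cl(v)$.
\item If $u<v$, their codes differ at a position where both are defined. At the first such position, the code of $u$ has the smaller letter.
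\end{enumerate}
\end{lemma}
\begin{proof}
For item~1, note that recursive calls have smaller arguments, so each element of $\cl(v)$ is expanded only once. An expansion makes fewer than $|\cl(v)|$ direct calls and outputs one $0$. This bounds $L$ and the running time. When the $p$-th letter is output we have $|D|\le p-1$, so $d_p\le2|D|+1<2p$.

We prove item~2 by induction on $v$, for an arbitrary common initial dictionary. The first letter for $u$ is at most the first letter for $v$, and they are equal only if neither number is in $D$. In that case, consider the decreasing lists $\bits(u)$ and $\bits(v)$. Their common prefix produces the same output and the same dictionary in both runs. If the list for $u$ ends there, its run outputs $0$ while the other outputs a positive letter. Otherwise the lists continue with elements $e<e'$ respectively, where $e'<v$, and the induction hypothesis applies.
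\end{proof}

The lexicographic order on words of unbounded length is not well-founded, so we also need a bound on $L$ that is monotone in $v$. Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. The \emph{height} $\hgt(v)$ is the least $k$ with $v<\tow(k)$. It is easy to compute from a normal table, since $\hgt(0)=0$ and $\hgt(v)=1+\hgt(\max\bits(v))$ for $v>0$. Note that
\begin{equation}\label{eq:tow}
p<\tow(\hgt(p))\le2^p\qquad(p\ge1).
\end{equation}
Put $H=\hgt(v)+2$. Since $|\cl(v)|\le v+1\le\tow(H-2)$, Lem.~\ref{lem:code} gives $L<\tow(H)$. Hence $1\le\hgt(p)\le H$ for $1\le p\le L$.

\begin{definition}[The $\OM$-measures]\label{def:O}
Let $v$ have code $d_1,\dots,d_L$, and let $H=\hgt(v)+2$. For $1\le p<\tow(H)$ and $1\le k\le H$, put
\begin{align*}
\xi(p)&=\omega\cdot(H-\hgt(p))+\bigl(\tow(\hgt(p))-p\bigr),\\
\zeta(p)&=\omega\cdot\xi(\ell(p))+\bigl(2^{\ell(p)}-p\bigr),\\
B_k&=\sum_{1\le p\le L,\ \hgt(p)=k}d_p\cdot(2\,\tow(k))^{\tow(k)-1-p}.
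\end{align*}
Define
\[
\theta_1(v)=\omega^H+\sum_{k=1}^H\omega^{H-k}B_k,\quad
\theta_2(v)=\omega^{\omega\cdot H}+\sum_{p=1}^L\omega^{\xi(p)}d_p,\quad
\theta_3(v)=\omega^{\omega^2\cdot H}+\sum_{p=1}^L\omega^{\zeta(p)}d_p,
\]
and $\OM_i(M)=\theta_i(\NM(M))$ for $i=1,2,3$.
\end{definition}

\begin{theorem}\label{thm:upper}
For $i=1,2,3$, the measure $\OM_i$ has values below $\omega^{\omega^i}$ and decreases under $\beta$ and $\eta$. With binary coefficients, $\OM_1$ is computable in time $2^{|M|^{O(1)}}$ and $\OM_2$ in polynomial time. With unary coefficients, $\OM_3$ is computable in polynomial time.
\end{theorem}
\begin{proof}
For fixed $H$, the ordinals $\xi(p)$ lie below $\omega\cdot H$ and strictly decrease with $p$. Consequently the ordinals $\zeta(p)$ lie below $\omega^2\cdot H$ and strictly decrease with $p$. So the three sums are Cantor normal forms once the zero terms are dropped, and $\theta_i(v)<\omega^{\omega^i}$.

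By Thm.~\ref{thm:dec}, the measures decrease if each $\theta_i$ is strictly increasing. Let $u<v$. If $\hgt(u)<\hgt(v)$, the leading exponents decide the comparison. Otherwise $H$ is the same for both numbers, and Lem.~\ref{lem:code}(2) gives the claim for $\theta_2$ and $\theta_3$. It also gives it for $\theta_1$. Indeed, $d_p<2\,\tow(k)$ when $\hgt(p)=k$, so these letters, padded with zeros, are the digits of $B_k$ in base $2\,\tow(k)$.

By Thm.~\ref{thm:poly} and Lem.~\ref{lem:code}(1), the code and the height of $\NM(M)$ are computable in polynomial time, and $L$ and $H$ are polynomially bounded. We now use~\eqref{eq:tow}. The coefficients of $\xi(p)$ are at most $\max(H,2^p)$, so they are short in binary. Those of $\zeta(p)$ are at most $\max(H,2^{\ell(p)})\le\max(H,2p)$, so they are short in unary. Finally, the sum defining $B_k$ is empty unless $k\le\hgt(L)$. In that case $\tow(k)\le2^L$, and $B_k$ has at most $2^L(L+1)$ binary digits. In each case the defining formulas can be evaluated within the stated time.
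\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove that {\bf the three ordinals cannot be lowered} (Thm.~\ref{thm:lower}).

For $\alpha<\varepsilon_0$, let $\|\alpha\|$ be the largest coefficient that occurs at any depth in its Cantor normal form, with $\|0\|=0$. For a non-decreasing function $g$, a measure $f$ is \emph{$g$-bounded} if $\|f(M)\|\le g(|M|)$ for all $M$.

Long reductions alone do not suffice for our purpose, because a measure may be large on large terms. We use reductions that start at a small term and split into many segments, each of which splits again in the same way. The leading coefficient that changes along such a reduction is too small to drop in every segment. So one of the segments must be measured at a lower exponent, and we repeat the argument inside it.

\paragraph{Counters.}
Write $F^m(X)$ for $F(F(\dots(FX)))$ with $m$ copies of $F$. Let $\num n_A=\lambda f^{A\to A}.\lambda x^A.f^n(x)$ and $\two_A=\num2_A$. Define $T_1^A=\two_A$ and $T_{i+1}^A=T_i^{A\to A}\,\two_A$. The usual exponentiation of Church numerals gives $T_i^A\red\num{\tow(i)}_A$. For fixed $A$ we have $|T_i^A|=2^{O(i)}$, annotations included.

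\begin{lemma}[Binary counter]\label{lem:counter}
Let $G:A\to A$, $X:A$ and $m\in\Nat$. There are terms $X_0,\dots,X_{2^m}$ such that $X_0=\two_A^m(G)\,X$, $X_{2^m}=X$, and
\[
X_t\red G\,X_{t+1}\quad(t<2^m),\qquad |X_t|\le|X|+(m+1)(|\two_A^m(G)|+1)\quad(t\le2^m).
\]
\end{lemma}
\begin{proof}
By induction on $m$. For $m=0$ take $GX$ and $X$. For $m>0$ let $G'=\two_A^{m-1}(G)$, so that $X_0\red G'(G'X)$. The induction hypothesis gives a sequence from $G'(G'X)$ to $G'X$, and another from $G'X$ to $X$. Join them at $G'X$ and replace the first term by $X_0$. The size bound follows from $|G'X|=|X|+|G'|+1$.
\end{proof}

\paragraph{Cascades.}
Fix a base type $\iota$ and a variable $z:\iota$. Let $\tau=\iota\to\iota$, $I=\lambda x^\iota.x$ and $\two=\two_\iota$.

\begin{definition}
A \emph{cascade} of length $J$ consists of closed terms $G_0,\dots,G_J$ of type $\tau$ and numbers $m_0,\dots,m_{J-1}$ such that $G_j\red\two^{m_j}(G_{j+1})$ for $j<J$, and $G_J\red I$. Its \emph{sizes} are
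\[
s_0=|G_0\,z|,\qquad s_{j+1}=s_j+(m_j+2)\bigl(|\two^{m_j}(G_{j+1})|+1\bigr).
\]
\end{definition}

By Lem.~\ref{lem:counter} and downward induction on $j$, we have $G_jX\to_\beta^+X$ for every $X:\iota$.

\begin{proposition}[Descent of exponents]\label{prop:descent}
Let $f$ be a $g$-bounded decreasing measure. Consider a cascade with $g(s_j)<2^{m_j}$ for all $j<J$. Then there are ordinals $\delta_0>\dots>\delta_J$ such that $\omega^{\delta_0}\le f(G_0z)$ and $\|\delta_j\|\le g(s_j)$ for all $j\le J$.
\end{proposition}
\begin{proof}
We construct terms $Y_j:\iota$ with $|G_jY_j|\le s_j$, starting with $Y_0=z$. Given $Y_j$, we have $f(G_jY_j)>f(Y_j)$. Let $\delta_j$ be the largest exponent at which these two ordinals have different coefficients. It occurs in $f(G_jY_j)$ with a positive coefficient, so $\omega^{\delta_j}\le f(G_jY_j)$ and $\|\delta_j\|\le g(s_j)$.

For $j<J$, apply Lem.~\ref{lem:counter} to $G_{j+1}$, $Y_j$ and $m_j$. We obtain a reduction
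\[
G_jY_j\red G_{j+1}X_1\to_\beta^+X_1\red G_{j+1}X_2\to_\beta^+X_2\red\cdots\to_\beta^+X_{2^{m_j}}=Y_j.
\]
All the values of $f$ along it lie between $f(Y_j)$ and $f(G_jY_j)$. So they agree at the exponents above $\delta_j$, and their coefficient at $\delta_j$ never increases. That coefficient is initially at most $g(s_j)<2^{m_j}$. Hence it is constant along one of the $2^{m_j}$ segments $G_{j+1}X_t\to_\beta^+X_t$. Put $Y_{j+1}=X_t$. Then $\delta_{j+1}<\delta_j$, and $|G_{j+1}Y_{j+1}|\le s_{j+1}$ by Lem.~\ref{lem:counter}.
\end{proof}

To go beyond $\omega^\omega$, we need cascades of non-elementary length whose sizes grow slowly.

\begin{lemma}[Long cascades]\label{lem:long}
Let $\varphi(n)=n+1$, or $\varphi(n)=n^e$ for a fixed integer $e\ge2$. For every sufficiently large $h$ there are a number $a$ with $h\le a\le2^{O(h)}$ and a cascade of length $J\ge\tow(h)$ such that $m_j=b_{j+1}$ and $s_j\le b_j^5$, where $b_j=\varphi^j(a)$.
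\end{lemma}
\begin{proof}
The implicit constants depend only on $\varphi$. Let $\nu=(\tau\to\tau)\to\tau\to\tau$ be the type of the numerals $\num n=\num n_\tau$, and let $\sigma=\nu\to\tau$. According to the choice of $\varphi$, let $P:\nu\to\nu$ be $\lambda n.\lambda f.\lambda x.f(nfx)$ or $\lambda n.\lambda f.\lambda x.n^e(f)\,x$. Then $P\,\num n\red\num{\varphi(n)}$. Define
\begin{align*}
\Phi&=\lambda k^\sigma.\lambda n^\nu.\,P\,n\,\two\,(k\,(P\,n)):\sigma\to\sigma,\\
Z_{h+1}&=\lambda n^\nu.I:\sigma,\\
Z_i&=T_i^{\sigma\to\sigma}\,\two_\sigma\,\Phi\,Z_{i+1}:\sigma\qquad(1\le i\le h).
\end{align*}
Put $a=|Z_1|$, so that $h\le a\le2^{O(h)}$.

We have $Z_i\red\two_\sigma^{\tow(i)}(\Phi)\,Z_{i+1}$. Apply Lem.~\ref{lem:counter} to this reduct, and replace the first term of the resulting sequence by $Z_i$. This gives a block of $\tow(i+1)$ steps from $Z_i$ to $Z_{i+1}$. Joining the blocks for $i=1,\dots,h$, we get terms
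\[
K_0=Z_1,\ K_1,\ \dots,\ K_J=Z_{h+1},\qquad K_j\red\Phi\,K_{j+1},\qquad J\ge\tow(h).
\]
These terms are closed, since $Z_1$ is. Suppose that the step from $K_j$ belongs to block $i$. Then $\tow(i)\le j+2$, because either $i=1$ or the preceding block has $\tow(i)$ steps. Hence
\[
|K_j|\le a+O(\tow(i)^2)\le a+O((j+2)^2).
\]
Also $|K_J|\le a$.

Put $G_j=K_j\,\num{b_j}$. Then $G_J\to_\beta I$ and, for $j<J$,
\[
G_j\red\Phi\,K_{j+1}\,\num{b_j}\red\num{b_{j+1}}\,\two\,(K_{j+1}\,\num{b_{j+1}})\red\two^{b_{j+1}}(G_{j+1}).
\]
Since $b_j\ge a+j$, we have $|G_j|=O(b_j^2)$. Thus $s_{j+1}-s_j=O(b_{j+1}^3)$, and $s_j=O((j+1)b_j^3)=O(b_j^4)$. This is at most $b_j^5$ for all $j$ once $h$ is large.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $f$ be a $g$-bounded decreasing measure for the STLC, with values below $\varepsilon_0$.
\begin{enumerate}
\item If $g$ is elementary, then $\sup f\ge\omega^\omega$.
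\item If $g(n)=2^{n^{O(1)}}$, then $\sup f\ge\omega^{\omega^2}$.
\item If $g(n)=n^{O(1)}$, then $\sup f\ge\omega^{\omega^3}$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Item 1.} We may assume that $g$ is the $c$-fold iterate of $n\mapsto2^n$. Fix $k\ge1$. For a parameter $h$, define a cascade of length $k$ by
\[
m_j=\tow(h+(c+1)j),\qquad G_k=I,\qquad G_j=T^\tau_{h+(c+1)j}\,\two\,G_{j+1}.
\]
All the $|G_j|$ are $2^{O(h)}$. So for large $h$ they are at most $m_0$, and $s_0\le g(s_0)\le m_0$. If $s_j\le m_j$, then $s_{j+1}=O(m_j^2)\le2^{m_j}$. For $j+1<k$ this gives $s_{j+1}\le g(s_{j+1})\le m_{j+1}$. By induction, $g(s_j)\le m_j<2^{m_j}$ for all $j<k$. Now Prop.~\ref{prop:descent} gives $\delta_0\ge k$, and so $f(G_0z)\ge\omega^k$. As $k$ is arbitrary, $\sup f\ge\omega^\omega$.

\emph{Items 2 and 3.} For item~2 we may assume that $g(n)=2^{n^c}$ with $c\ge1$, and we take $\varphi(n)=n^{e}$ with $e=5c+1$. For item~3 we may assume that $g(n)=n^c$, and we take $\varphi(n)=n+1$. In both cases, for large $h$, the cascade of Lem.~\ref{lem:long} satisfies
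\[
g(s_j)\le g(b_j^5)<2^{b_{j+1}}.
\]
So Prop.~\ref{prop:descent} applies. Reindex its ordinals as $\gamma_t=\delta_{t-a}$. Then
\[
\gamma_a>\gamma_{a+1}>\dots>\gamma_{a+J},\qquad\|\gamma_t\|\le Q(t),
\]
where $Q(t)=2^{t^{e^t}}$ for item~2 and $Q(t)=t^{5c}$ for item~3. The function $Q$ does not depend on $h$.

Let $R(t)=t+Q(t)+1$. If $\gamma_t=\omega\cdot\mu+n$ with $n\in\Nat$, then $n\le Q(t)$. Hence
\begin{equation}\label{eq:drop}
\gamma_{R(t)}<\omega\cdot\mu,\qquad\text{provided that }R(t)\le a+J.
\end{equation}

Suppose that item~2 fails. Then there is a $k$, independent of $h$, such that all values of $f$ are below $\omega^{\omega\cdot k}$. So $\gamma_a<\omega\cdot k$. Each use of~\eqref{eq:drop} lowers the coefficient of $\omega$, and therefore $a+J<R^k(a)$.

Suppose that item~3 fails. Then similarly $\gamma_a<\omega^2\cdot k$ for a fixed $k$. If $\gamma_t=\omega^2n_2+\omega n_1+n_0$, then $n_1\le Q(t)$, so $Q(t)+1$ uses of~\eqref{eq:drop} bring the sequence below $\omega^2n_2$, unless it ends first. Putting $\widetilde R(t)=R^{Q(t)+1}(t)$, we obtain $a+J<\widetilde R^k(a)$. Here $R$ is a polynomial, so $\widetilde R(t)\le t^{C^{Q(t)+1}}$ for some constant $C$ and all $t\ge2$.

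In either case $J$ is bounded by a fixed elementary function of $a$. This contradicts $J\ge\tow(h)$ and $a\le2^{O(h)}$ when $h$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are given by Thm.~\ref{thm:dec}, \ref{thm:poly} and~\ref{thm:upper}. Converting $\OM_1$ to unary takes elementary time. For the lower bounds, an algorithm that runs for $t$ steps can only write coefficients up to $t$ in unary and up to $2^t$ in binary. So Thm.~\ref{thm:lower} applies to the first four rows. In the last row no finite ordinal suffices, since there are arbitrarily long reductions.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have found the least codomains of polynomial-time, exponential-time and elementary decreasing measures for the STLC (Thm.~\ref{thm:main}). In particular, Turing's codomain $\omega^\omega$ of finite multisets of natural numbers does support a measure that decreases at \emph{every} step and is computable in exponential time. It supports no such measure computable in polynomial time, even with binary multiplicities.

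The $\NM$-measure has the same codomain as the $\mathcal W$-measure of~\cite{bs}, but it does not evaluate the term. The proof that it decreases uses neither weak normalization, confluence nor finite developments. Its drawback is that it can greatly overestimate the length of reductions, whereas de Vrijer's measure is exact~\cite{devrijer}. The $\OM$-measures use only standard ordinal notation, although their individual coefficients have no evident meaning in terms of redexes. The difference between the second and last rows of Thm.~\ref{thm:main} shows that order type can be weighed against cost only after a notation has been fixed.

Several of the tools have precedents, in addition to Howard's vectors~\cite{howard} and power circuits~\cite{muw}. Order-preserving dictionary compression is used for database keys~\cite{antoshenkov}. Slowly descending sequences of ordinals are a standard device of proof theory~\cite{fs}, and Arai~\cite{arai} constructs elementary order-preserving maps for provably well-founded elementary orderings. The final estimate in Thm.~\ref{thm:lower} is a simple case of the length bounds for controlled descending sequences~\cite{schmitz}. Here it is applied to the exponents extracted from a cascade, rather than to the values of the measure along a reduction.

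We have not optimized the degree of the polynomial in Thm.~\ref{thm:poly}, and we do not know whether linear time is possible. We also leave open the optimal ordinals for terms of bounded order. The polymorphic half of RTA Problem~19 is not addressed.

\appendix
\section{Technical appendix}

\subsection{Proofs of Section~\ref{sec:N} --- The $\NM$-measure}\label{app:N}

We first record a consequence of items~3 and~4 of Lem.~\ref{lem:slope}. Suppose that they hold for an expression $G$ and a variable $y$. Put $S=\max_{\pi:G\reach y}w_\pi$ and $\Lambda=\ell(\partial_yG)$, so that $\Delta_yG=r(\Lambda)$. Then, for all $\rho$ and $\rho'$,
\begin{equation}\label{eq:sandwich}
S(\rho)\le\Lambda(\rho)\le S(\rho)+\Lambda(\rho').
\end{equation}
The first inequality follows from item~3. The second follows from item~4 with $d=S(\rho)$, since weights are non-negative and $\ell(2^dn)\le d+\ell(n)$.

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
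We prove all the assertions together, by structural induction on $F$. In each case we take the value prescribed by item~2 and verify item~1 for it. This shows that the limit exists and has that value. The claims about dependence on coordinates then follow from item~2 and the induction hypothesis (IH).
\begin{enumerate}
\item $F$ is a constant or a coordinate. If $F=x_i$, the slope is $1$ and the only path is empty, so the hypothesis of item~4 says that $d\ge0$. Otherwise the slope is $0$ and there is no path.

\item $F=F_1+F_2$. The paths from $F$ are those from $F_1$ and $F_2$, preceded by an unlabelled edge. Each item follows from the IH by addition.

\item $F=2^E\cdot F'$. By the IH, $E$ does not depend on $x_i$, which gives item~1. Each path from $F$ is a path from $F'$ with $E$ added to its weight, which gives item~3. For item~4, apply the IH to $F'$ with $d-E(\rho)+E(\rho')$ in place of $d$, and multiply by $2^{E(\rho)}$.

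\item $F=\Delta_yG$. By the IH, $F$ is defined and~\eqref{eq:sandwich} holds. The labels on the paths $G\reach y$ are proper subexpressions of $F$ of level $i$, so the IH applies to them. Put
\[
s=\max_{\pi:G\reach y}\sum_{E\in\pi}\partial_xE.
\]
Fix $\rho$ and let $\rho_k=\rho[x_i:=2^k]$. By item~1 for the labels, $S(\rho_k)-2^ks(\rho)$ is non-negative and bounded. By~\eqref{eq:sandwich}, so is $q_k=\Lambda(\rho_k)-2^ks(\rho)$. If $s(\rho)=0$, then $F(\rho_k)=r(q_k)$ is bounded. Otherwise
\[
F(\rho_k)=r(2^ks(\rho)+q_k)\ge2^kr(s(\rho)),
\]
with equality as soon as $q_k<2^k$. This proves item~1, with $\partial_xF=r(s)$.

A path $F\reach x$ consists of an unlabelled edge to one of the labels $E$, followed by a path $E\reach x$. Since $r(s)\ge s\ge\partial_xE$, the IH gives the inequality in item~3. If there is no such path, all the $\partial_xE$ vanish, and so does $r(s)$. Finally, the hypothesis of item~4 for $F$ implies the same hypothesis for every label $E$. So $s(\rho)\le2^ds(\rho')$. As $r$ is monotone and commutes with multiplication by $2^{|d|}$, we get $r(s(\rho))\le2^dr(s(\rho'))$.\qedhere
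\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
By structural induction on $F$. Subexpressions of a tame expression are tame. Write $a=\rho(x)_i$. Slopes in $x$ are evaluated at $\rho$. By Lem.~\ref{lem:slope}(3), such a slope is at least $1$ if the expression reaches $x$, and is $0$ otherwise.
\begin{enumerate}
\item Constants and coordinates are immediate.

\item $F=F_1+F_2$, with slopes $p_1$ and $p_2$. If neither summand reaches $x$, use the IH. Otherwise $p=p_1+p_2\ge1$, and the IH gives $F_j(\rho)\le p^2F_j(\rho^0)+p_j^2a$ for $j=1,2$. Add these inequalities and use $p_1^2+p_2^2\le p^2$.

\item $F=2^E\cdot F'$. If $F'$ does not reach $x$, neither does $E$, by tameness, and the IH applies to both. Otherwise let $p$ be the slope of $F'$. Then
\[
F(\rho)\le2^{E(\rho)}p^2(F'(\rho^0)+a)\le(2^{E(\rho)}p)^2(F(\rho^0)+a).
\]

\item $F=\Delta_yG$, with $S$, $\Lambda$ and $s$ as above. Suppose that $F$ does not reach $x$. Then no label on a path $G\reach y$ reaches $x$. By the IH, these paths have the same weights at $\rho$ and at $\rho^0$. Applying Lem.~\ref{lem:slope}(4) in both directions with $d=0$, we get $\partial_yG(\rho)=\partial_yG(\rho^0)$, and so $F(\rho)=F(\rho^0)$.

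Suppose now that $F\reach x$, so that $s\ge1$. By the IH, each label $E$ on a path $G\reach y$ satisfies
\[
E(\rho)\le s^2E(\rho^0)+(\partial_xE)^2a.
\]
Sum this over a path of maximal weight at $\rho$. The slopes on the path add up to at most $s$, so $S(\rho)\le s^2(S(\rho^0)+a)$. By~\eqref{eq:sandwich},
\[
\Lambda(\rho)\le S(\rho)+\Lambda(\rho^0)\le s^2(2\Lambda(\rho^0)+a).
\]
Using $2n\le r(n)\le4n$, we conclude that
\[
F(\rho)\le4\Lambda(\rho)\le(2s)^2(2\Lambda(\rho^0)+a)\le r(s)^2(F(\rho^0)+a).\qedhere
\]
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repr}]
We first prove tameness by induction on $M$, together with the following property:
\begin{equation}\label{eq:down}
\ex M_{i+1}\reach y\quad\text{implies}\quad\ex M_i\reach y.
\end{equation}
Variables are immediate.

For an application $MN$, read the $C_i$ as expressions. If $C_{i+1}\reach y$, then $\ex M_{i+1}$ or $\ex N_{i+1}$ reaches $y$. By the IH, $\ex M_i+\ex N_i$ reaches $y$, and hence so does $C_i$. This proves both tameness and~\eqref{eq:down}.

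An abstraction $\lambda x.M$ introduces no new product, so its expressions are tame. Suppose that $\ex{\lambda x.M}_{i+1}\reach y$. If the path goes through $\ex M_{i+1}$, then $\ex M_i\reach y$ by the IH, and so $\ex{\lambda x.M}_i\reach y$. Otherwise it goes through $\Delta_x\ex{\lambda x.M}_i$. Then some path from $\ex{\lambda x.M}_i$ contains an edge from $2^E\cdot F$ to $F$ with $E\reach y$. By tameness $F\reach y$, and again $\ex{\lambda x.M}_i\reach y$.

The remaining assertions are also proved by induction on the term. An expression does not depend on coordinates that do not occur in it. In an application $MN$, the bound variables of either subterm do not occur in the other, so the IH gives the claim. In an abstraction $\lambda x.M$, the variable $x$ is not bound in $M$. Hence the map $\rho\mapsto\rho^M$ commutes with changes in the coordinates of $x$. By induction on $i$ and Lem.~\ref{lem:slope}, we obtain $U_i(\rho)=\ex{\lambda x.M}_i(\rho^M)$, and the slope $\partial_{x_i}U_i$ exists in $\Nat$. Setting $x$ to zero gives the formula for $\sem{\lambda x.M}_i$.
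\end{proof}

\subsection{Proofs of Section~\ref{sec:comp} --- Computing the $\NM$-measure}\label{app:comp}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Let the table have entries $v_0,\dots,v_m$, and let $T$ be the maximum of $1$ and the totals of its rows. Put $K=\ell(T)+2$, so that $T+K\le2^K$. Let
\[
V_j=\{v_k+b: k\le j,\ 0\le b\le K\}.
\]
For $j=0,\dots,m$ we build a normal table that lists $V_j$, and we record the position of each $v_k+b$ in it. The set $V_0=\{0,\dots,K\}$ is handled directly.

Let $j\ge1$ and $0\le a\le K$. Since $1=2^{v_0}$, the number $v_j+a$ is a sum of at most $2^K$ powers $2^{v_k}$ with $k<j$, and their multiplicities are known in binary. Add them by the school method, from the lowest position upwards.

Suppose that a non-zero carry enters a position $p$. Then the summands with exponent below $p$ add up to at least $2^p$. So the largest such exponent $v_k$ satisfies $p=v_k+b$ with $1\le b\le K$. In particular, $p-1$ and $p$ are consecutive entries of $V_{j-1}$.

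The addition can therefore be done in one pass through $V_{j-1}$, handing each non-zero carry to the next entry. All carries are at most $2^K$. This computes $\bits(v_j+a)$ as a subset of $V_{j-1}$. Two numbers whose bits lie in the sorted list $V_{j-1}$ are compared by their largest differing bit. So we can merge the numbers $v_j+a$ into the list, identifying duplicates, and obtain the normal table for $V_j$.

There are at most $(m+1)(K+1)$ entries throughout, so the procedure takes polynomial time.
\end{proof}

\end{document}
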